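\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}

\begin{center}
{\LARGE Algebraic symplectic coordinates on the leaves\\[2mm]
of Lie--Poisson brackets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every finite-dimensional real Lie algebra we determine which leaves of its
Lie--Poisson brackets have real canonical coordinates that are algebraic
functions. The criterion is a linear-algebra test at one point. Every leaf of
every algebraic Lie algebra passes it, and no polarization is needed. For the
regular leaves of all compact semisimple algebras the coordinates are given by
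one formula, which for $so(3)$ returns the Andoyer--Deprit variables. On any leaf
that passes the test, every smooth canonical chart with a contractible domain is
a limit of algebraic ones on compact subsets.
\end{abstract}

\section*{Introduction}

A Hamiltonian system with linear Poisson brackets takes canonical form once
Darboux coordinates are chosen on a symplectic leaf. In general these come from
differential equations. For the rigid body algebras $e(3)$ and $l(7)$, Pavlov
(2000) derived them from the brackets alone and recovered the Andoyer--Deprit
variables. His formulae are algebraic in the momenta and in the sines and cosines
of the angles. Here we find all leaves, of all real Lie algebras, on which
algebraic formulae exist.

Let $O\subset\g^*$ be the leaf through $f$, of dimension $2n$, with symplectic
form $\omega$. By \emph{algebraic canonical coordinates} we mean a local
parametrization $\mu=\mu(q,p)$ of $O$ by real analytic algebraic functions such
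that $\omega=\sum dq_j\wedge dp_j$. An angle $l$ with momentum $L$ is brought to
this form by $q=\tan(l/2)$, $p=2L/(1+q^2)$. Let $\fr a$ be the Lie algebra of the
Zariski closure of the coadjoint group, and $\fr t\subset\fr a$ that of a maximal
torus. Our main result, Theorem 3, is that \emph{such coordinates exist if and
only if $\fr a f=\g f$ and $\omega$ vanishes on $\fr t f$}. For an algebraic Lie
algebra they exist on every leaf (Theorem 2). Theorem 1 gives explicit formulae
for compact algebras, and Theorem 4 gives large charts.

Earlier constructions need additional structure. Vergne (1972) treated nilpotent
algebras and Pedersen (1988) exponential ones. The formulae of Kamalin and
Perelomov (1985) and Shirokov (2000) require a polarization, and a nontrivial leaf
of a compact algebra has no real one. The Gelfand--Tsetlin variables (Guillemin and
Sternberg, 1983; Alekseev, Faddeev and Shatashvili, 1988) use chains of subalgebras
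special to $u(n)$ and $so(n)$. The coordinates of Adams, Harnad and Hurtubise
(1997) and Babich (2010) are built for classical matrix algebras. For general
compact algebras, large smooth or analytic charts have been obtained by
transcendental methods (Harada and Kaveh, 2015; Alekseev, Hoffman, Lane and Li,
2020; Hoffman and Lane, 2020; Mart\'\i nez Torres, 2020). On the other hand,
Gavrish (2026) showed that a complex simple algebra has rational canonical
coordinates generating its function field over the Casimir functions only in
type $A$.

We call an analytic map with a semialgebraic graph a \emph{Nash map}. Locally
these are exactly the analytic algebraic maps. They are closed under composition,
differentiation and the implicit function theorem. For this and the other
semialgebraic facts used below see Bochnak, Coste and Roy (1998). An
\emph{algebraic group} is the identity component of the real points of a linear
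algebraic group over $\R$, and its Lie algebra is called algebraic.

\section{Canonical coordinates of the Lie--Poisson brackets with a compact algebra}

The linear functions $h_\xi(\mu)=\langle\mu,\xi\rangle$ on $\g^*$ have the
brackets $\{h_\xi,h_\eta\}=h_{[\xi,\eta]}$. We write $g\mu$ and $\xi\mu$ for the
coadjoint actions of a connected group $G$ and of its algebra $\g$. The leaves are
the orbits, and on each of them
\begin{equation}\label{kks}
\omega(\xi\mu,\eta\mu)=\langle\mu,[\xi,\eta]\rangle,\qquad
\omega(\xi\mu,\cdot)=dh_\xi .
\end{equation}
The action is linear. So if algebraic canonical coordinates exist near one point
of a leaf, they exist near every point of it.

Our method is to move a single Lagrangian submanifold by the group. It rests on
the following form of the classical identity for a complete integral of the
Hamilton--Jacobi equation.

\begin{lemma}
Let $\ell(y)\in O$ and $s(q)\in G$ be smooth maps of any numbers of variables,
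with $\ell^*\omega=0$. Put $\Phi(q,y)=s(q)\ell(y)$ and
$\xi_j=s^{-1}\partial s/\partial q_j$. Then
\begin{equation}\label{sweep}
\Phi^*\omega=\sum_j dq_j\wedge dp_j,\qquad p_j=\langle\ell(y),\xi_j(q)\rangle .
\end{equation}
\end{lemma}

\noindent\emph{Proof.}
Both sides vanish on two $y$-directions. On $\partial/\partial q_j$ and
$\partial/\partial y_i$ both equal $\langle\partial\ell/\partial y_i,\xi_j\rangle$,
by \eqref{kks}. On $\partial/\partial q_j$ and $\partial/\partial q_k$ they equal
$\langle\ell,[\xi_j,\xi_k]\rangle$ and
$\langle\ell,\partial_k\xi_j-\partial_j\xi_k\rangle$ respectively. These agree by
the Maurer--Cartan equation.
\medskip

The momenta in \eqref{sweep} are found without any integration.

Let $K$ be a compact simply connected group of rank $r$, with Lie algebra $\fr k$
and Cartan subalgebra $\fr t$. Identify $\fr k^*$ with $\fr k$ by an invariant
scalar product. The leaves are the level sets of the basic homogeneous invariants
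$I_1,\dots,I_r$. The Chevalley involution $\tau$ equals $-1$ on $\fr t$ and is a
reflection in each real root plane. So for each of the $n$ positive roots
$\alpha$ there are orthonormal vectors $u_\alpha,v_\alpha$ with
$$
[y,u_\alpha]=\alpha(y)v_\alpha,\quad [y,v_\alpha]=-\alpha(y)u_\alpha
\quad(y\in\fr t),\qquad \tau u_\alpha=-u_\alpha,\quad \tau v_\alpha=v_\alpha .
$$
The $v_\alpha$ span the algebra $\fr k_0$ of a closed connected subgroup $K_0$.
The $u_\alpha$ and $\fr t$ span the $(-1)$-eigenspace $\fr m$ of $\tau$.

Fix $a=\exp b$, where $b\in\fr t$ and $\sin\alpha(b)\ne0$ for all $\alpha$. Take
any Nash chart $k(q_1,\dots,q_n)$ on $K_0$. Define
$\pi=\sum\pi_\alpha v_\alpha$ by the linear equations
$p_j=(\pi,k^{-1}\partial_jk)$, and set
\begin{equation}\label{formula}
M=\Ad_{k(q)}X,\qquad
X=y+\sum_{\alpha>0}\pi_\alpha\bigl(v_\alpha+\cot\alpha(b)\,u_\alpha\bigr).
\end{equation}
Here $y\in\fr t$ is to be found from the values $c_j$ of the Casimir functions:
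\begin{equation}\label{casimir}
I_j(X)=c_j,\qquad j=1,\dots,r.
\end{equation}
The terms of highest degree in $y$ are the basic invariants of the Weyl group,
whose only common complex zero is $0$. By B\'ezout's theorem the number of complex
solutions, with multiplicity, is $\prod\deg I_j$, the order of the Weyl group.

Consider a real solution at which $\det(\partial I_j(X)/\partial y_i)\ne0$. Near
it $y$ is a Nash function of $(\pi,c)$, and the leaves have dimension $2n$. For
fixed $c$ the map $\pi\mapsto X$ takes values in $O\cap\Ad_a\fr m$. The linear map
$-\Ad_a\tau\Ad_a^{-1}$ changes the sign of the brackets and fixes $\Ad_a\fr m$
pointwise. It therefore preserves $O$ and reverses $\omega$, so $X^*\omega=0$.
Since $(X,k^{-1}\partial_jk)=p_j$, Lemma 1 gives
$M^*\omega=\sum dq_j\wedge dp_j$ for fixed $c$. Together with $I_j(M)=c_j$ this
shows that $(q,p,c)\mapsto M$ is a local diffeomorphism. Finally, at $\pi=0$ the
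determinant is a nonzero multiple of $\prod_{\alpha>0}\alpha(y)$. We have proved
the following.

\begin{theorem}
Near each simple real solution of \eqref{casimir}, formula \eqref{formula} defines
Nash coordinates $(q,p,c)$ on $\fr k^*$ with $\{q_i,p_j\}=\delta_{ij}$ and all
other brackets zero. Such solutions exist for every regular leaf.
\end{theorem}

The Lagrangian submanifold used here is a real flag manifold (see Duistermaat,
1983). The expression for $X$ has the form familiar from the reduction that leads
to Calogero--Sutherland systems (Kazhdan, Kostant and Sternberg, 1978).

For the rigid body brackets $[e_i,e_j]=-\epsilon_{ijk}e_k$ take $v_\alpha=e_3$,
$\fr t=\R e_2$, $\alpha(b)=\pi/2$ and $k=\exp(le_3)$. Then \eqref{formula} becomes
$$
M_1=\sqrt{|M|^2-L^2}\,\sin l,\qquad M_2=\sqrt{|M|^2-L^2}\,\cos l,\qquad M_3=L,
$$
which is the starting formula of Pavlov (2000).

The remaining Andoyer--Deprit variables also extend to $K$. Let $\fr t_+$ be the
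open Weyl chamber. The map $(\rho,\lambda)\mapsto\Ad_\rho\lambda$ is a local Nash
diffeomorphism from $K_0\times\fr t_+$ onto the regular part of $\fr m$. So we may
write $X=\Ad_{a\rho}\lambda$ with $\rho$ a local Nash function of $(\pi,\lambda)$.
Take a second set of variables $(q',p')$ with the same $\lambda$, and an element
$t$ of the maximal torus. Define a point $(g,M)$ of $T^*K=K\times\fr k^*$ by
\begin{equation}\label{five}
g=(k'a\rho')\,t\,(ka\rho)^{-1},\qquad M=\Ad_{ka\rho}\lambda .
\end{equation}
Since $\Ad_t\lambda=\lambda$ and $\lambda\perp\fr k_0$, the Liouville form is
$$
(M,g^{-1}dg)=\sum p'_j\,dq'_j+(\lambda,t^{-1}dt)-\sum p_j\,dq_j .
$$
There are $4n+2r=\dim T^*K$ variables, so they are canonical coordinates, with
momenta $p'$, $\lambda$, $-p$. For $K=SU(2)$ the space $T^*K$ is the
six-dimensional leaf of $l(7)$, and \eqref{five} writes the attitude quaternion as
a product of five rotations.

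\section{Canonical coordinates of the Lie--Poisson brackets with an algebraic Lie algebra}

Now let $G$ be any algebraic group and $f\in\g^*$ any point. We need one Nash
Lagrangian submanifold of the leaf through $f$. In the semisimple case it again
comes from an involution. For semisimple elements the next lemma follows from the
real Chevalley involution (Adams, 2014). To allow a nilpotent part we use an open
orbit argument of Kostant and Rallis (1971) and Cartan's method of making two
conjugations commute (Helgason, 1978, Ch.~III, \S7).

\begin{lemma}
Let $\g$ be real semisimple, and let all eigenvalues of $\ad x$ have zero real
part. Then $\tau x=-x$ for some automorphism $\tau$ of $\g$ with $\tau^2=1$.
\end{lemma}

\noindent\emph{Proof.}
Let $x=x_e+e_+$ be the Jordan decomposition, with $e_+$ nilpotent. Choose a Cartan
involution $\theta$ fixing $x_e$, and let $\g=\fr k\oplus\fr p$ be the Cartan
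decomposition. The centralizer of $x_e$ is reductive and $\theta$-stable. After a
conjugation in it, $e_+$ belongs to an $sl(2)$-triple $(h,e_+,e_-)$ that commutes
with $x_e$ and satisfies $\theta e_\pm=-e_\mp$ (Collingwood and McGovern, 1993,
\S\S9.2, 9.4). If $e_+=0$ we take the zero triple. The elements
$$
H=i(e_+-e_-),\qquad E_\pm=\tfrac12(e_++e_-\pm ih)
$$
form a triple in $\g_\C$, with $H\in\fr k_\C$ and $E_\pm\in\fr p_\C$. The compact
conjugation $\gamma v=\theta\bar v$ satisfies
$$
\gamma x_e=x_e,\qquad \gamma H=-H,\qquad \gamma E_\pm=-E_\mp .
$$

Take a maximal abelian subalgebra of $\fr k$ containing $x_e$ and $iH$. Its
centralizer in $\g_\C$ is a Cartan subalgebra with a $\theta$-stable system of
simple roots. Choose Chevalley generators with $\gamma X_\alpha=-X_{-\alpha}$, and
with $X_{\theta\alpha}=\theta X_\alpha$ whenever $\theta\alpha\neq\alpha$. Then
$\theta$ permutes the generators up to sign. So the antilinear involution
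$\kappa_0$ of $\g_\C$ that fixes all the generators commutes with $\theta$. It
fixes the real span of the coroots, whence $\kappa_0H=H$ and $\kappa_0x_e=-x_e$.

It follows that $\kappa_0$ preserves the space
$$
V=\{v\in\fr p_\C:\ [H,v]=2v,\ [x_e,v]=0\}.
$$
Let $\fr r$ be the centralizer of $H$ and $x_e$ in $\fr k_\C$, and $R$ the
corresponding connected complex algebraic group of inner automorphisms. In the
centralizer of $x_e$, the operator $\ad E_+$ maps the weight space $0$ of $H$ onto
the weight space $2$, and it exchanges the eigenspaces of $\theta$. Hence
$[\fr r,E_+]=V$, and the orbit $RE_+$ is Zariski open in $V$. The fixed space of
$\kappa_0$ in $V$ is Zariski dense, so it contains a point $mE_+$ with $m\in R$.
The antilinear involution $\kappa=m^{-1}\kappa_0m$ commutes with $\theta$, negates
$x_e$, and fixes $H$ and $E_+$. It also fixes $E_-$, which is determined by $H$
and $E_+$.

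The automorphism $S=\kappa\gamma$ is self-adjoint for the positive Hermitian form
$-\operatorname{tr}(\ad u\,\ad\gamma v)$. Thus $S^2$ is a positive automorphism,
and its real powers are automorphisms. Put $\tau=S(S^2)^{-1/2}$. Then $\tau^2=1$
and $\tau\theta=\theta\tau$. From $\gamma S\gamma=S^{-1}$ we get
$\tau\gamma=\gamma\tau$, so $\tau$ preserves $\g$. Moreover $Sx_e=-x_e$, $SH=-H$
and $SE_\pm=-E_\mp$. As $e_+=\frac12(E_++E_--iH)$, this gives $Sx=-x$, and
therefore $\tau x=-x$.
\medskip

Let $B_f(\xi,\eta)=\langle f,[\xi,\eta]\rangle$. Its kernel is the stabilizer
$\g_f$, and $\perp$ will denote orthogonality for $B_f$. We also regard $B_f$ as a
left-invariant form on $G$; it is the pullback of $\omega$ by $g\mapsto gf$. Call
a Nash germ $\sigma:(\R^k,0)\to(G,e)$ \emph{Lagrangian} if $\sigma^*B_f=0$ and the
image of $d\sigma_0$ is a maximal isotropic subspace of $\g$. After restriction to
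a suitable $n$-dimensional subspace, $\ell(y)=\sigma(y)f$ is then a Nash
Lagrangian immersion into $O$.

We use the Levi decomposition $\g=\fr z\oplus\fr s\oplus\fr u$ (Mostow, 1956).
Here $\fr u$ is the algebra of the unipotent radical, $\fr s$ is semisimple, and
$\fr z$ is the algebra of a torus commuting with $\fr s$.

\begin{lemma}
A Lagrangian germ exists for every algebraic group $G$ and every $f\in\g^*$.
\end{lemma}

\noindent\emph{Proof.}
We use induction on $\dim\g$, following the reduction by normal subgroups that is
customary in the Mackey--Kirillov theory. If $B_f=0$, any Nash chart of $G$ will
do. Assume $B_f\ne0$.

(a) \emph{Suppose that an algebraic subalgebra $\g_1\neq\g$ has coisotropic image
in $\g/\g_f$.} A maximal isotropic subspace of $\g_1$ then maps onto a Lagrangian
subspace of $\g/\g_f$. Take a Lagrangian germ for $(\g_1,f|_{\g_1})$ and multiply
it on the right by a Nash chart of the stabilizer of $f$. The product is a
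Lagrangian germ for $(\g,f)$.

(b) \emph{Suppose that an algebraic ideal $\fr i\ne\g$ is not contained in $\g_f$.}
Then $\fr h=\fr i^\perp$ is a proper subalgebra. It is algebraic, being the
stabilizer of $f|_{\fr i}$. Let $\sigma_1$ and $\sigma_2$ be Lagrangian germs for
the restrictions of $f$ to $\fr i$ and $\fr h$, and put
$\sigma(y,z)=\sigma_1(y)\sigma_2(z)$.

The point $\mu=\sigma_2(z)f$ agrees with $f$ on $\fr i$. After translation by
$\sigma_1^{-1}$, the partial derivatives of $\sigma f$ become $\xi\mu$ and
$\eta\mu$, where $\xi=\sigma_1^{-1}\partial\sigma_1\in\fr i$ and
$\eta=(\partial\sigma_2)\sigma_2^{-1}\in\fr h$. We have
$$
\langle\mu,[\xi,\xi']\rangle=\langle f,[\xi,\xi']\rangle=0,\qquad
\langle\mu,[\xi,\eta]\rangle=\langle f,[\xi,\eta]\rangle=0 ,
$$
and $\omega(\eta\mu,\eta'\mu)=0$ by the choice of $\sigma_2$. So $\sigma^*B_f=0$.

The images of $\fr i$ and $\fr h$ in $\g/\g_f$ are a subspace $E$ and its
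orthogonal $E^\perp$. Let $d=\dim(E\cap E^\perp)$. The two germs give maximal
isotropic subspaces of $E$ and $E^\perp$, of dimensions $(\dim E+d)/2$ and
$(\dim E^\perp+d)/2$, which meet in $E\cap E^\perp$. Their sum has dimension $n$.
The image of $d\sigma_2$ at $0$ contains $\g_f$, so $\sigma$ is Lagrangian.

(c) \emph{Suppose that (b) does not apply.} If $\g=\fr u$, a hyperplane containing
$[\g,\g]$ is an algebraic ideal. It lies in $\g_f$, which forces $B_f=0$. Hence
$\fr u\ne\g$, and so $\fr u\subset\g_f$. Since $[\fr z,\g]=[\fr z,\fr u]$, also
$\fr z\subset\g_f$. Thus $\fr s+\g_f=\g$, and (a) applies unless $\g=\fr s$.

(d) \emph{Suppose that $\g$ is semisimple.} Let $x\neq0$ correspond to $f$ under
the Killing form. Grade $\g$ by the real parts of the eigenvalues of $\ad x$. If
the grading is nontrivial, $\g_{\ge0}$ is a proper parabolic subalgebra, hence
algebraic. The condition $\xi\in\g_{\ge0}^\perp$ means $[x,\xi]\in\g_{>0}$. It
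implies $\xi\in\g_{\ge0}$, because $\ad x$ is invertible on $\g_{<0}$. So (a)
applies.

If the grading is trivial, take $\tau$ from Lemma 2. The element $x$ is
Killing-orthogonal to the fixed algebra $\g^\tau$, so both eigenspaces of $\tau$
are isotropic for $B_f$. They span $\g$, so both have Lagrangian image in
$\g/\g_f$. The proper subalgebra $\g^\tau$ is the Lie algebra of the algebraic
subgroup $\{g:\tau\Ad_g=\Ad_g\tau\}$, and (a) applies again. The lemma is proved.
\medskip

Now take $\ell(y)=\sigma(y)f$ with $y\in\R^n$. Choose a Nash germ
$s:(\R^n,0)\to(G,e)$ such that the vectors $(\partial_js(0))f$ complete the
$\partial_j\ell(0)$ to a basis of $T_fO$. Then $\Phi$ in Lemma 1 is a local Nash
diffeomorphism. The form \eqref{sweep} is nondegenerate, so $(q,y)\mapsto(q,p)$ is
one too. This gives algebraic canonical coordinates on $O$.

The Casimir functions can be included as parameters. Near a point whose leaf has
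the maximal dimension $2n$, take a small ball $C$ in an affine subspace
complementary to the leaves. Let $D\subset\R^n$ be the unit ball. For each
$c\in C$ there is a semialgebraic $C^1$ map $\sigma:D\to G$ such that
$y\mapsto\sigma(y)c$ is a Lagrangian immersion. The graphs of such maps belong to
countably many semialgebraic families, obtained by fixing the form of the defining
inequalities and varying their coefficients. In each family the required property
is a semialgebraic condition on $c$ and the coefficients, by the
Tarski--Seidenberg theorem. By Baire's theorem one family serves an open set of
points $c$.

Semialgebraic choice now gives a semialgebraic map $\sigma(c,y)$. It is Nash near
some point $(c_0,y_0)$. With $s$ chosen as before at that point,
$(q,y,c)\mapsto s(q)\sigma(c,y)c$ is a local Nash diffeomorphism, and Lemma 1
applies for each fixed $c$. The set of points of $\g^*$ having such coordinates
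$(q,p,c)$ is open and $G$-invariant. It contains $c_0$, and $C$ was arbitrarily
small, so it is dense. We have obtained the following.

\begin{theorem}
Every leaf of the Lie--Poisson brackets of a real algebraic Lie algebra has
algebraic canonical coordinates near each of its points. Near each point of an
open dense subset of $\g^*$ there are Nash coordinates $(q,p,c)$ with
$\{q_i,p_j\}=\delta_{ij}$ and all other brackets zero.
\end{theorem}

This includes the singular leaves, all real forms of all semisimple algebras, and
their semidirect sums with arbitrary finite-dimensional representations. The
algebras $e(3)$ and $l(7)$ are two such sums.

\section{Canonical coordinates of the Lie--Poisson brackets with an arbitrary algebra}

Let $\g$ be any finite-dimensional real Lie algebra and $G\subset GL(\g^*)$ its
connected coadjoint group. Let $A$ be the identity component of the Zariski
closure of $G$, and $T\subset A$ a maximal algebraic torus, not necessarily
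compact. Denote their Lie algebras by $\fr a$ and $\fr t$. The group $A$ preserves
the brackets and normalizes $G$. For the leaf $O=Gf$ consider the conditions
\begin{equation}\label{test}
\text{(i)}\quad \fr af=\g f,\qquad\qquad
\text{(ii)}\quad \omega(\xi f,\eta f)=0\ \text{ for all }\xi,\eta\in\fr t .
\end{equation}
Under (i) all $G$-orbits in $Af$ are open, so $O=Af$. Then
$B(\xi,\eta)=\omega(\xi f,\eta f)$ is a $2$-cocycle on $\fr a$, that is, a closed
left-invariant form on $A$.

\medskip
\emph{The conditions are necessary.} Suppose that $O$ has algebraic canonical
coordinates near $f$. An open piece of $O$ is then semialgebraic, so its Zariski
closure has dimension $2n$. This closure contains $O$ by analyticity, and hence
contains $Af$. This proves (i).

Pull back $-\sum p_jdq_j$ by the map $t\mapsto tf$. We get a Nash primitive of the
form $B|_T$ near $e$. In coordinates on $T_\C=(\C^*)^m$ this form is
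$$
\sum_{i<j}B_{ij}\,\frac{dz_i}{z_i}\wedge\frac{dz_j}{z_j}
$$
with constant $B_{ij}$. The coefficients of the primitive lie in a finite
extension of $\C(z_1,\dots,z_m)$. The trace of this extension commutes with
derivations, so the normalized trace gives a rational primitive. Choose radii
$r_k$ such that, on the set $|z_k|=r_k$, one monomial of its common denominator
dominates the sum of all the others. The primitive has no poles on this set.
Stokes' formula on its two-dimensional coordinate tori gives
$(2\pi i)^2B_{ij}=0$. This proves (ii).

\medskip
\emph{The conditions are sufficient.} Assume \eqref{test}. Choose a Levi
decomposition $\fr a=\fr z\oplus\fr s\oplus\fr u$ with $\fr z\subset\fr t$. Let
$N$ be the algebraic subgroup with algebra $\fr n=\fr s\oplus\fr u$. Since
$A_\C/N_\C$ is a torus, $\fr n$ contains $[\fr a,\fr a]$ and all nilpotent
elements of $\fr a$. We proceed in three steps.

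1. The subspace $\fr nf\subset T_fO$ is coisotropic. Indeed, let $v$ be
$\omega$-orthogonal to it. For $\eta\in[\g,\g]$ we have
$\langle v,\eta\rangle=\omega(\eta f,v)=0$, so $\g v=0$. Write $v=Df$ with
$D\in\ad^*\g$. Then $D^2f=0$, so the semisimple part of $D$ kills $f$. Thus
$v=D_nf$, where the nilpotent part $D_n$ lies in $\fr a$ and hence in $\fr n$.

2. Let $\tilde{\fr n}=\fr n\oplus\R$ be the central extension defined by $B$. The
preimage $\tilde{\fr u}$ of $\fr u$ is a nilpotent ideal. The extension splits over
$\fr s$, so $\tilde{\fr n}$ is a semidirect sum of $\fr s$ and $\tilde{\fr u}$. It
is the Lie algebra of an algebraic group $\tilde N$, the semidirect product of the
algebraically simply connected group of $\fr s$ and the unipotent group of
$\tilde{\fr u}$. The projection onto $\fr n$ integrates to an algebraic
homomorphism $\tilde N\to N$.

Apply Lemma 3 to $\tilde N$ and the functional $(\xi,a)\mapsto a$, whose form is
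the pullback of $B$. Project the resulting germ to $N$. By step 1 we obtain a Nash
Lagrangian immersion
$$
\ell(y)=\sigma(y)f,\qquad \sigma:(\R^n,0)\to(N,e).
$$

3. We need a version of Lemma 1 for the group $A$. We use the theorem of
Grothendieck (1966): on a smooth complex affine variety, a closed regular form
with zero cohomology class has a regular primitive.

For $\xi\in\fr a$ the form $\omega(\xi\mu,\cdot)$ on $O$ is closed. Its pullback to
$N$ takes the value $B(\Ad_g^{-1}\xi,\zeta)$ on the left-invariant field $\zeta$,
so it is regular. As $H^1(N_\C,\C)=0$, it equals $dF_\xi$ for a unique regular
function $F_\xi$ with $F_\xi(e)=0$. This function is real on $N$ and linear in
$\xi$. For $g\in N$,
\begin{equation}\label{cocycle}
B(\Ad_g^{-1}\xi,\Ad_g^{-1}\eta)=B(\xi,\eta)+F_{[\xi,\eta]}(g),
\end{equation}
since both sides agree at $e$ and have the same differential by the cocycle
identity.

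Next, $A_\C$ retracts onto its Levi subgroup. That subgroup is finitely covered by
the product of the torus of $\fr z$ and a semisimple group, and a semisimple group
has $H^1=H^2=0$ over $\C$. So a class in $H^2(A_\C,\C)$ is zero if it vanishes on
the torus of $\fr z$. By (ii), $B=d\vartheta$ for a regular form $\vartheta$ on
$A$, which we may take real.

For any smooth map $s(q)\in A$ put $\xi_j=s^{-1}\partial_js$ and
$\Phi=s(q)\ell(y)$. Then
\begin{equation}\label{sweep2}
\Phi^*\omega=\sum_j dq_j\wedge dp_j,\qquad
p_j=F_{\xi_j(q)}(\sigma(y))-\vartheta(\partial_js).
\end{equation}
Indeed, both sides vanish on two $y$-directions, and the mixed components agree by
the definition of $F_\xi$. On $\partial/\partial q_j$ and $\partial/\partial q_k$
both equal $B(\xi_j,\xi_k)+F_{[\xi_j,\xi_k]}(\sigma(y))$. For the left side this is
\eqref{cocycle}. For the right side it follows from the Maurer--Cartan equation
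and $d\vartheta=B$.

If $s$ is Nash, so are the $p_j$. Choosing $s$ transversal to $\ell$, as in
Section 2, we arrive at the main result.

\begin{theorem}
Let $\g$ be a finite-dimensional real Lie algebra and $f\in\g^*$. The leaf through
$f$ has algebraic canonical coordinates if and only if both conditions
\eqref{test} hold.
\end{theorem}

Condition (ii) does not follow from (i). Consider the five-dimensional algebra
with the nonzero brackets
$$
\{v_1,v_2\}=z,\qquad \{v_1,x_1\}=x_1,\qquad \{v_2,x_2\}=x_2 .
$$
Each set $x_1>0$, $x_2>0$, $z=\mathrm{const}$ is a leaf. It is semialgebraic, so
(i) holds. Its form is
$$
\omega=dv_1\wedge\frac{dx_1}{x_1}+dv_2\wedge\frac{dx_2}{x_2}
-z\,\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}.
$$
The semisimple parts of $\ad^*v_1$ and $\ad^*v_2$ generate the torus $T$, which
scales $x_1$ and $x_2$. So this leaf has algebraic canonical coordinates exactly
when $z=0$.

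\section{Canonical coordinates of the Lie--Poisson brackets on large domains}

The coordinates found so far are local. We now show that algebraic charts can be
taken essentially as large as smooth ones. As in the construction of symplectic
integrators (Ge and Marsden, 1988), we approximate generating data and not the map
itself, so the result is exactly canonical.

Let $O$ satisfy \eqref{test}, and let $\ell$ be as in Section 3. Let
$W\subset\R^{2n}$ be open, with the standard form $\omega_0$ and standard basis
$e_k$. Let $\varphi:W\to O$ be a smooth symplectic embedding of the form
\begin{equation}\label{lift}
\varphi(b)=g(b)f,\qquad g:W\to A\ \text{ smooth}.
\end{equation}
Since $A\to O$ is a principal bundle, such a $g$ exists whenever $\varphi$ is
homotopic to a constant. Fix a compact set $Z\subset W$. We may assume that $W$ is
a finite union of balls. Choose a semialgebraic open set $W_1\supset Z$ with
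compact closure in $W$.

The vectors $d\varphi_b^{-1}(g(b)\partial_j\ell(0))$ span a Lagrangian subspace of
$\R^{2n}$. Apply the standard complex structure to them. The resulting vectors are
the columns of a matrix $\Lambda(b)$, and they span a complementary Lagrangian
subspace. For small $w=(x,y)\in\R^n\times\R^n$ put
$$
\Psi(b,w)=\bigl(b+\Lambda(b)x,\ g(b)\ell(y)\bigr)\in\R^{2n}\times O .
$$
Give this product the form $\Omega=\omega-\omega_0$. On the second factor use
\eqref{sweep2} with $s=g$. On the first substitute $z=b+\Lambda x$ in the primitive
$\frac12\omega_0(z,dz)$ of $\omega_0$. We find
\begin{equation}\label{gen}
\Psi^*\Omega=\sum_{k=1}^{2n}db_k\wedge dP_k,
\end{equation}
$$
P_k(b,w)=p_k(b,y)+\omega_0\bigl(\tfrac12b+\Lambda x,\,e_k\bigr)
+\tfrac12\,\omega_0\bigl(\Lambda x,(\partial_k\Lambda)x\bigr).
$$
This identity holds for any map $g$ into $A$ and any map $\Lambda$ into the
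manifold of Lagrangian frames.

Our two Lagrangian subspaces are complementary, so $d\Psi$ is invertible at $w=0$.
There the form \eqref{gen} is nondegenerate, and hence $\partial P/\partial w$ is
invertible. Also $\Psi(b,0)=(b,\varphi(b))$ is Lagrangian, so the form
$\beta=\sum P_k(b,0)\,db_k$ is closed.

Any smooth map from $W$ to a Nash submanifold of Euclidean space is a $C^\infty$
limit of Nash maps near $\overline{W_1}$. One approximates it by polynomials and
applies a Nash tubular retraction. This gives Nash maps $g_\nu\to g$ into $A$ and
$\Lambda_\nu\to\Lambda$ into the Lagrangian frames.

The space $H^1(W,\R)$ is finite-dimensional and spanned by integral classes. Hence
$\beta=du+\sum c_i\chi_i^*d\theta$, with a smooth function $u$, constants $c_i$ and
smooth maps $\chi_i:W\to S^1$. The angular form $d\theta$ on the circle is Nash.
Approximating $u$ and the $\chi_i$, we get closed Nash forms $\beta_\nu\to\beta$.

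Build $\Psi_\nu$ and $P^\nu$ from $g_\nu$ and $\Lambda_\nu$. They are Nash and
converge to $\Psi$ and $P$ in $C^\infty$. Consider the equation
$$
\sum_k P^\nu_k(b,w)\,db_k=\beta_\nu .
$$
Apply the implicit function theorem uniformly on $\overline{W_1}$. There is a
$\delta>0$ such that, for large $\nu$, the equation has exactly one solution
$w_\nu(b)$ with $|w_\nu|<\delta$. This solution is nondegenerate, and $w_\nu\to0$
in $C^\infty$. It is analytic, and by uniqueness it is semialgebraic.

Write $\Psi_\nu(b,w_\nu(b))=(a_\nu(b),\psi_\nu(b))$. By \eqref{gen},
$$
\psi_\nu^*\omega-a_\nu^*\omega_0=-d\beta_\nu=0 .
$$
Moreover $a_\nu\to\mathrm{id}$ and $\psi_\nu\to\varphi$. For large $\nu$ the map
$\varphi_\nu=\psi_\nu\circ a_\nu^{-1}$ is therefore defined, Nash and symplectic on
a fixed neighbourhood of $Z$. It is an embedding on a smaller fixed neighbourhood,
because embeddings of a compact set are stable under $C^1$-small changes. This
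proves our last theorem.

\begin{theorem}
Let a leaf $O$ satisfy \eqref{test}. Let $\varphi:W\to O$ be a smooth symplectic
embedding of the form \eqref{lift}; this is automatic if $W$ is contractible. Then
near any compact subset of $W$ the map $\varphi$ is a $C^\infty$ limit of Nash
symplectic embeddings.
\end{theorem}

In particular, the Gromov width of such a leaf does not change if only algebraic
embeddings of balls are allowed. We record two further consequences for a compact
semisimple algebra $\fr k$.

First, Schlenk (2005, Ch.~6) proved that a connected symplectic manifold of finite
volume can be filled, up to an arbitrarily small volume, by one symplectically
embedded standard ellipsoid. Apply Theorem 4 to a slightly smaller ellipsoid. It
follows that \emph{on every leaf of $\fr k^*$, and for every $\varepsilon>0$, a
single algebraic canonical chart on an ellipsoid covers all but $\varepsilon$ of
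the volume}. Polar coordinates in this chart are action--angle variables. The
actions, and the sines and cosines of the angles, are algebraic functions on the
leaf.

Second, for each regular leaf $O_\lambda$, Alekseev, Hoffman, Lane and Li (2020,
Theorem 1.2) construct a convex polytope $\Delta_\lambda$ and smooth symplectic
embeddings $\varphi:\Delta_\lambda(\delta)\times(S^1)^n\to O_\lambda$, $\delta>0$,
which exhaust the volume. Here $\Delta_\lambda(\delta)$ consists of the points of
the polytope at distance more than $\delta$ from its boundary. After a translation
of the polytope, polar coordinates identify these domains with open subsets of
$\R^{2n}$.

Suppose that the coordinates $\lambda_i$ of $\lambda$ in the basis of fundamental
weights are rationally independent, as they are for almost all $\lambda$. The
class of $\omega$ is a nonzero multiple of $\sum\lambda_i\kappa_i$, where the
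$\kappa_i$ are the Chern classes of the torus bundle $K\to O_\lambda$. The form
$\varphi^*\omega$ is exact and $H^2((S^1)^n,\mathbb Z)$ has no torsion, so all
$\varphi^*\kappa_i$ vanish. Thus \eqref{lift} holds. Applying Theorem 4 to the
chart for $\delta/2$, we see that \emph{for these $\lambda$ the action--angle chart
on each $\Delta_\lambda(\delta)\times(S^1)^n$ can be chosen algebraic}.

The charts of this section are not explicit, and we do not claim that one of them
covers a dense set. For perturbation calculations with a compact symmetry algebra,
the formulae \eqref{formula} and \eqref{five} can be used directly.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2pt}

Adams J. (2014). The real Chevalley involution, {\it Compositio Math.} 150,
2127--2142.

Adams M.R., Harnad J., Hurtubise J. (1997). Darboux coordinates on coadjoint
orbits of Lie algebras, {\it Lett. Math. Phys.} 40, 41--57.

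Alekseev A., Faddeev L., Shatashvili S. (1988). Quantization of symplectic orbits
of compact Lie groups by means of the functional integral, {\it J. Geom. Phys.} 5,
391--406.

Alekseev A., Hoffman B., Lane J., Li Y. (2020). Action-angle coordinates on
coadjoint orbits and multiplicity free spaces from partial tropicalization,
arXiv:2003.13621.

Babich M.V. (2010). Rational version of Archimedes symplectomorphysm and birational
Darboux coordinates on coadjoint orbit of $GL(N,\C)$, arXiv:1007.4880.

Bochnak J., Coste M., Roy M.-F. (1998). {\it Real algebraic geometry}, Springer,
Berlin.

Collingwood D., McGovern W. (1993). {\it Nilpotent orbits in semisimple Lie
algebras}, Van Nostrand Reinhold, New York.

Duistermaat J.J. (1983). Convexity and tightness for restrictions of Hamiltonian
functions to fixed point sets of an antisymplectic involution, {\it Trans. Amer.
Math. Soc.} 275, 417--429.

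Gavrish B. (2026). The Gelfand--Kirillov problem for reductive Lie algebras,
arXiv:2612.49999.

Ge Z., Marsden J.E. (1988). Lie--Poisson Hamilton--Jacobi theory and Lie--Poisson
integrators, {\it Phys. Lett. A} 133, 134--139.

Grothendieck A. (1966). On the de Rham cohomology of algebraic varieties,
{\it Publ. Math. IH\'ES} 29, 95--103.

Guillemin V., Sternberg S. (1983). The Gelfand--Cetlin system and quantization of
the complex flag manifolds, {\it J. Funct. Anal.} 52, 106--128.

Harada M., Kaveh K. (2015). Integrable systems, toric degenerations and Okounkov
bodies, {\it Invent. Math.} 202, 927--985.

Helgason S. (1978). {\it Differential geometry, Lie groups, and symmetric spaces},
Academic Press, New York.

Hoffman B., Lane J. (2020). Stratified gradient Hamiltonian vector fields and
collective integrable systems, arXiv:2008.13656.

Kamalin S.A., Perelomov A.M. (1985). Construction of canonical coordinates on
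polarized coadjoint orbits of Lie groups, {\it Comm. Math. Phys.} 97, 553--568.

Kazhdan D., Kostant B., Sternberg S. (1978). Hamiltonian group actions and
dynamical systems of Calogero type, {\it Comm. Pure Appl. Math.} 31, 481--507.

Kostant B., Rallis S. (1971). Orbits and representations associated with symmetric
spaces, {\it Amer. J. Math.} 93, 753--809.

Mart\'\i nez Torres D. (2020). Canonical domains for coadjoint orbits,
arXiv:2001.02623.

Mostow G.D. (1956). Fully reducible subgroups of algebraic groups, {\it Amer. J.
Math.} 78, 200--221.

Pavlov A. (2000). An algebraic method of obtaining of symplectic coordinates in a
rigid body dynamics, arXiv:nlin/0004036.

Pedersen N.V. (1988). On the symplectic structure of coadjoint orbits of (solvable)
Lie groups and applications, I, {\it Math. Ann.} 281, 633--669.

Schlenk F. (2005). {\it Embedding problems in symplectic geometry}, de Gruyter,
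Berlin.

Shirokov I.V. (2000). Darboux coordinates on $K$-orbits and the spectra of Casimir
operators on Lie groups, {\it Theoret. Math. Phys.} 123, 754--767.

Vergne M. (1972). La structure de Poisson sur l'alg\`ebre sym\'etrique d'une
alg\`ebre de Lie nilpotente, {\it Bull. Soc. Math. France} 100, 301--335.

\endgroup
\end{document}
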